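\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\Z}{{\cal Z}}
\newcommand{\e}{{\bf e}}
\newcommand{\nul}{{\bf 0}}
\newcommand{\ex}[1]{e^{2\pi i #1}}
\newcommand{\exm}[1]{e^{-2\pi i #1}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\begin{center}
{\Large\bf Decompositions of Multivariate Masks\\[1mm]
by Means of the Binomial Series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the decomposition theorem of Dyn and Skopina for
trigonometric polynomials satisfying the sum rules, for every order, dimension
and dilation matrix. Each difference factor is expanded in a binomial series in
the dilated difference factors, and the series is truncated. Together with a
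known elementary lemma on polyphase functions, which is proved here, this gives
the decomposition in one step, without induction on the order, interpolation or
ideal theory. The proof leads to a single algorithm for all orders. The
description of the sum rules by powers of a quotient ideal, due to M\"oller and
Sauer, follows as a corollary.
\end{abstract}

MSC 41A30, 42C40

\subsection*{1. Introduction}

This paper concerns masks, that is, trigonometric polynomials $t$ in $d$
variables, which satisfy the zero-condition (sum rule) of order $n$ relative to
a dilation matrix $M$. Dyn and Skopina \cite[Theorems 9 and 10]{DS} proved that
these are exactly the masks for which
$$
\bigl(1-\ex{(x,\e_k)}\bigr)t(x)=\sum_{j=1}^d
t_{jk}(x)\bigl(1-\ex{(M^*x,\e_j)}\bigr),\qquad k=1,\dots,d,
$$
with masks $t_{jk}$ satisfying the condition of order $n-1$, and they iterated
this identity. The $t_{jk}$ define the difference scheme by which the
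convergence and smoothness of a subdivision scheme are tested in \cite{DS}. Our
aim is a simpler proof of the decomposition.

Two routes to the result are known. In \cite{DS} the orders $0$ and $1$ are
treated first. A decomposition of order $0$ is then corrected repeatedly, by a
double induction on the order and on the coordinate, with the help of
trigonometric polynomials having prescribed derivatives. The algebraic route is
due to Sauer \cite{S02} and M\"oller and Sauer \cite{MS}; see also \cite{CCJZ}.
There one first identifies the masks of a given order with the elements of a
power of a quotient ideal of Laurent polynomials. The decomposition follows
easily, and the work lies in that identification. We use neither the
corrections nor the identification.

We start from a known fact, Lemma~\ref{lem} below. It decomposes a
trigonometric polynomial which vanishes to one and the same order at \emph{all}
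points of the lattice ${M^*}^{-1}\zd$. For simple zeros and $M=2I$ it is
\cite[Lemma 2.3]{CDM}. For the polyphase argument with multiple zeros see Sauer
\cite[Section 3]{S14} and, closest to our setting, Lu and Han
\cite[Lemma 2]{LH}. Applied to the left-hand side above, this fact says nothing
about the order of the $t_{jk}$, because that side has in general only a simple
zero at the origin.

The obstacle disappears if we subtract from $1-\ex{(x,\e_k)}$ its Taylor
polynomial of degree $n$ in the variables $1-\ex{(M^*x,\e_j)}$. The Taylor
polynomial times $t$ already has the required form, and the remainder times $t$
vanishes to order $n+1$ on the whole lattice. This step is our contribution;
the theorems themselves are not new. Truncation of a binomial series is a
familiar device in the construction of masks \cite[Section 6.1]{D}, but we have
not seen it used for the present purpose.

Section 2 fixes the notation, and Section 3 contains the lemma. In Section 4 we
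prove the decomposition theorem and its iterated form, and then give an
algorithm and an example. In Section 5 we deduce the algebraic description of
the masks. No result of the cited works is used in the proofs. The applications
to subdivision in \cite[Section 6]{DS} are not reproved here.

\subsection*{2. Notation and preliminaries}

We write $(x,y)$ for the inner product in $\rd$ and $\e_1,\dots,\e_d$ for the
unit vectors. For $\beta\in\zd_+$ we put $[\beta]=\beta_1+\dots+\beta_d$ and
$a^\beta=a_1^{\beta_1}\cdots a_d^{\beta_d}$. A trigonometric polynomial is a
finite sum $u(x)=\sum_{a\in\zd}\widehat u(a)\ex{(a,x)}$ with complex
coefficients.

Throughout, $M$ is a non-singular $d\times d$ integer matrix, $M^*$ is its
transpose, and $m=|\det M|$. No assumption on the eigenvalues is needed. Put
$$
\Lambda={M^*}^{-1}\zd\supset\zd .
$$
Let $s_0,\dots,s_{m-1}$ represent the cosets of $\zd/M\zd$, and let
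$\gamma_0,\dots,\gamma_{m-1}$ represent those of $\Lambda/\zd$. As in
\cite{DS}, set
$$
\Delta_k(x)=1-\ex{(x,\e_k)},\qquad \delta_j(x)=1-\ex{(M^*x,\e_j)},
$$
and let $\Delta$, $\delta$ be the columns with these entries. Every $\delta_j$
vanishes on $\Lambda$.

A smooth function $f$ \emph{vanishes to order $N$} at $\gamma$ if
$f(x)=O(|x-\gamma|^N)$ as $x\to\gamma$ or, equivalently, if
$D^\beta f(\gamma)=0$ for $[\beta]<N$. Such orders add under multiplication and
are preserved by invertible linear changes of variables.

For $n\ge0$, the class $\Z^n$ of \cite{DS} consists of the trigonometric
polynomials $t$ such that all derivatives of $t({M^*}^{-1}\cdot)$ of order at
most $n$ vanish at the representatives of the non-zero cosets of $\zd/M^*\zd$.
By periodicity,
$$
t\in\Z^n\quad\Longleftrightarrow\quad
t\ \mbox{vanishes to order $n+1$ at each point of }\Lambda\setminus\zd .
$$
Accordingly, $\Z^{-1}$ is the class of all trigonometric polynomials.

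Sorting the frequencies of a trigonometric polynomial $u$ modulo $M\zd$ gives
its polyphase representation
\begin{equation}\label{poly}
u(x)=\sum_{\nu=0}^{m-1}\ex{(s_\nu,x)}\tau_\nu(M^*x),\qquad
\tau_\nu(y)=\sum_{b\in\zd}\widehat u(Mb+s_\nu)\ex{(b,y)} .
\end{equation}
The polyphase functions $\tau_\nu$ are recovered from $u$ by
\begin{equation}\label{inv}
\tau_\nu(M^*x)=\frac1m\sum_{l=0}^{m-1}\exm{(s_\nu,x+\gamma_l)}\,u(x+\gamma_l).
\end{equation}
Indeed, it suffices to check this for $u(x)=\ex{(a,x)}$. The character
$\gamma\mapsto\ex{(a-s_\nu,\gamma)}$ of the group $\Lambda/\zd$ is trivial
exactly when $a-s_\nu\in M\zd$, so its mean is $1$ in that case and $0$
otherwise.

\subsection*{3. An auxiliary result}

\begin{lem}\label{lem}
If a trigonometric polynomial $u$ vanishes to order $N$ at each point of
$\Lambda$, then $u=\sum_{[\beta]=N}u_\beta\,\delta^\beta$ with trigonometric
polynomials $u_\beta$.
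\end{lem}

{\bf Proof.} By (\ref{inv}), each $\tau_\nu$ vanishes to order $N$ at the
origin. Choose $a\in\zd$ so that all $\ex{(a,y)}\tau_\nu(y)$ have their
frequencies in $\zd_+$. Then
\begin{equation}\label{alg}
\ex{(a,y)}\tau_\nu(y)=p_\nu\bigl(1-\ex{y_1},\dots,1-\ex{y_d}\bigr)
\end{equation}
with algebraic polynomials $p_\nu$. If $p_\nu\ne0$ and $H$ is its lowest
non-zero homogeneous part, then the Taylor series of (\ref{alg}) begins with
$H(-2\pi iy)$. Hence $p_\nu$ has no terms of degree less than $N$. For $y=M^*x$
the right-hand side of (\ref{alg}) is $p_\nu(\delta(x))$, and substitution into
(\ref{poly}) proves the claim.~$\Diamond$

\subsection*{4. Decomposition of masks}

\subsubsection*{4.1 One difference factor}

\begin{theo}[{\cite[Theorem 9]{DS}}]\label{main}
Let $n\ge0$ and let $t$ be a trigonometric polynomial. Then $t\in\Z^n$ if and
only if there are $t_{jk}\in\Z^{n-1}$ such that
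\begin{equation}\label{dec}
\Delta_k\,t=\sum_{j=1}^d t_{jk}\,\delta_j,\qquad k=1,\dots,d .
\end{equation}
\end{theo}

{\bf Proof.} Let $t\in\Z^n$ and fix $k$. Since
$x_k=\sum_j(M^{-1})_{jk}(M^*x,\e_j)$, for $x$ near the origin the binomial
series gives
\begin{equation}\label{bin}
\Delta_k=1-\prod_{j=1}^d(1-\delta_j)^{(M^{-1})_{jk}}
=\sum_{[\beta]\ge1}c_{k\beta}\,\delta^\beta
\end{equation}
with constants $c_{k\beta}$ (the powers are principal values). Therefore the
trigonometric polynomial
$$
\rho_k=\Delta_k-\sum_{1\le[\beta]\le n}c_{k\beta}\,\delta^\beta
$$
vanishes to order $n+1$ at the origin, and so on all of $\zd$. The mask $t$
vanishes to order $n+1$ on $\Lambda\setminus\zd$. Thus Lemma~\ref{lem} applies
to $\rho_kt$ with $N=n+1$, and we obtain
\begin{equation}\label{key}
\Delta_k\,t=\sum_{1\le[\beta]\le n}c_{k\beta}\,t\,\delta^\beta
+\sum_{[\beta]=n+1}u_{k\beta}\,\delta^\beta .
\end{equation}
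Take one factor $\delta_j$ out of each term on the right. What is left of the
term is a multiple either of $t$ or of a product of $n$ of the functions
$\delta_1,\dots,\delta_d$. In both cases it belongs to $\Z^{n-1}$. Collecting
the terms with the same $j$ gives (\ref{dec}).

Conversely, let (\ref{dec}) hold with $t_{jk}\in\Z^{n-1}$, and let
$\gamma\in\Lambda\setminus\zd$. The right-hand sides vanish to order $n+1$ at
$\gamma$. Some coordinate of $\gamma$ is not an integer, so
$\Delta_k(\gamma)\ne0$ for some $k$. Hence $t$ vanishes to order $n+1$ at
$\gamma$.~$\Diamond$

\medskip

The coefficients in (\ref{dec}) are in general not unique, but their values on
$\Lambda$ are. This accounts for the additional assertions of
\cite[Proposition 7 and Theorem 8]{DS}.

\begin{prop}\label{val}
For any trigonometric polynomials satisfying (\ref{dec}) we have
$t_{jk}(\nul)=(M^{-1})_{jk}\,t(\nul)$. If moreover $t\in\Z^1$, then all
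$t_{jk}$ belong to $\Z^0$.
\end{prop}

{\bf Proof.} Taking gradients in (\ref{dec}) at $\gamma\in\Lambda$, we get
$$
\operatorname{grad}(\Delta_kt)(\gamma)
=-2\pi i\,M\bigl(t_{1k}(\gamma),\dots,t_{dk}(\gamma)\bigr)^T .
$$
The left-hand side equals $-2\pi i\,t(\nul)\e_k$ if $\gamma=\nul$. It is zero
if $\gamma\notin\zd$ and $t\in\Z^1$.~$\Diamond$

\subsubsection*{4.2 Several difference factors}

Let $\Gamma^r=\{1,\dots,d\}^r$.

\begin{theo}[{\cite[Theorem 10]{DS}}]\label{iter}
Let $1\le r\le N$ and $t\in\Z^{N-1}$. There are $t_{jk}\in\Z^{N-r-1}$,
$j,k\in\Gamma^r$, such that
$$
\Delta_{k_1}\cdots\Delta_{k_r}\,t
=\sum_{j\in\Gamma^r}t_{jk}\,\delta_{j_1}\cdots\delta_{j_r},
\qquad
t_{jk}(\nul)=t(\nul)\prod_{l=1}^r(M^{-1})_{j_lk_l}.
$$
\end{theo}

{\bf Proof.} Multiply $t$ by $\Delta_{k_1},\dots,\Delta_{k_r}$ in turn. Before
the $l$-th multiplication the coefficients lie in $\Z^{N-l}$ with $N-l\ge0$, so
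Theorem~\ref{main} applies to each of them. The new coefficients lie in
$\Z^{N-l-1}$, and by Proposition~\ref{val} their values at the origin acquire
the factor $(M^{-1})_{j_lk_l}$.~$\Diamond$

\medskip

If $T$ is the matrix with entries $T_{kj}=t_{jk}$ and $A^{[r]}$ denotes the
$r$-th Kronecker power of $A$, these relations take the form given in
\cite[Theorem $10'$]{DS}:
$$
\Delta^{[r]}\,t=T\,\delta^{[r]},\qquad T(\nul)=t(\nul)\,({M^*}^{-1})^{[r]}.
$$

\subsubsection*{4.3 Computation}

The constants in (\ref{bin}) are
$$
c_{k\beta}=(-1)^{[\beta]+1}\prod_{j=1}^d\binom{(M^{-1})_{jk}}{\beta_j}.
$$
The polynomials $u_{k\beta}$ need not be computed. It is enough to apply to
$\rho_kt$ the successive divisions which Algorithm 1 of \cite{DS} applies to
$\Delta_kt$. Below $z_j=\ex{x_j}$ and $w_j=1-\delta_j$.

\medskip
\noindent{\bf ALGORITHM}

{\bf Input:} $n\ge0$ and $t\in\Z^n$.

{\bf Output:} $t_{jk}\in\Z^{n-1}$ satisfying (\ref{dec}).

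{\bf For each} $k=1,\dots,d$ {\bf do}

\begin{quote}
{\bf Step 1.} For $j=1,\dots,d$ put
$P_{jk}=\sum c_{k\beta}\,\delta^{\beta-\e_j}$, summing over those $\beta$ with
$1\le[\beta]\le n$ whose first non-zero coordinate is the $j$-th. Put
$\rho_k=\Delta_k-\sum_jP_{jk}\delta_j$.

{\bf Step 2.} As in (\ref{poly}), write
$\rho_kt=\sum_\nu z^{s_\nu}q_\nu(w)$ with Laurent polynomials $q_\nu$.

{\bf Step 3.} For $j=1,\dots,d$ put
$t_{jk}=P_{jk}\,t+\sum_\nu z^{s_\nu}q_{\nu j}(w)$, where
$$
q_{\nu j}(w)=\frac{q_\nu(1,\dots,1,w_j,\dots,w_d)
-q_\nu(1,\dots,1,w_{j+1},\dots,w_d)}{1-w_j}.
$$
\end{quote}

Let us verify the output. Each $q_{\nu j}$ is a Laurent polynomial, because the
numerator vanishes for $w_j=1$. By the proof of Lemma~\ref{lem}, the Taylor
series of $q_\nu$ at $(1,\dots,1)$ has no terms of degree less than $n+1$. In
particular $q_\nu(1,\dots,1)=0$, so $\sum_j(1-w_j)q_{\nu j}=q_\nu$, which gives
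(\ref{dec}). Also, the Taylor series of $q_{\nu j}$ has no terms of degree less
than $n$. Since $w=(1,\dots,1)$ on $\Lambda$, it follows that
$t_{jk}\in\Z^{n-1}$.

Step 1 depends only on $M$ and $n$. The output is linear in $t$, and its
coefficients are real (rational) whenever those of $t$ are.

\medskip
{\bf Example.} The effect of Step 1 can be seen on a tensor product mask. Let
$d=2$, $M=2I$, $t=(1+z_1)^3(1+z_2)^3\in\Z^2$ and $k=2$. We have
$$
(1+z_1)^3=4(1+z_1)-(3+z_1)\delta_1 .
$$
The divisions applied directly to $\Delta_2t$ give
$t_{12}=-(3+z_1)(1+z_2)^2\delta_2$. This has only a simple zero at $z=(-1,1)$,
so it is not in $\Z^1$. With Step 1 we get
$$
\rho_2=\Delta_2-\tfrac12\delta_2-\tfrac18\delta_2^2
=\tfrac18(1-z_2)^3(3+z_2),\qquad
\rho_2t=\tfrac18(1+z_1)^3(3+z_2)\delta_2^3,
$$
and the algorithm returns
\begin{align*}
t_{12}&=-\tfrac18(3+z_1)(3+z_2)\,\delta_2^3,\\
t_{22}&=\bigl(\tfrac12+\tfrac18\delta_2\bigr)t
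+\tfrac12(1+z_1)(3+z_2)\,\delta_2^2 .
\end{align*}
Both belong to $\Z^1$. The algorithm does not minimize supports: this mask also
has a decomposition with $t_{12}=0$.

\subsection*{5. General form of masks in $\Z^n$}

The algebraic description of $\Z^n$ now follows from Theorem~\ref{main}. Put
$$
h(x)=\frac1m\sum_{\nu=0}^{m-1}\ex{(s_\nu,x)} .
$$
Then $h=1$ on $\zd$. For $\gamma\in\Lambda\setminus\zd$ the number $h(\gamma)$
is the mean of a non-trivial character of $\zd/M\zd$, so $h(\gamma)=0$.

\begin{coro}
Let $n\ge0$. The class $\Z^n$ consists of the sums
$$
\sum_{[\beta]\le n+1}v_\beta\,h^{\,n+1-[\beta]}\,\delta^\beta
$$
with arbitrary trigonometric polynomials $v_\beta$.
\end{coro}

{\bf Proof.} Such a sum lies in $\Z^n$ because $h$ and all $\delta_j$ vanish on
$\Lambda\setminus\zd$. Conversely, Lemma~\ref{lem} with $N=1$ and with the
identity matrix in place of $M$ gives $1-h=\sum_kg_k\Delta_k$ for some
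trigonometric polynomials $g_k$. So for $t\in\Z^n$, by Theorem~\ref{main},
$$
t=t\,h+\sum_{j=1}^d\Bigl(\sum_{k=1}^dg_k\,t_{jk}\Bigr)\delta_j .
$$
The coefficients of $h,\delta_1,\dots,\delta_d$ here belong to $\Z^{n-1}$.
Applying this step $n+1$ times yields the stated form.~$\Diamond$

\medskip

In the language of ideals, the corollary shows that $\Z^n$ is the $(n+1)$-st
power of $\Z^0$, and Theorem~\ref{main} with $n=0$ says that $\Z^0$ is the
quotient
$\langle\delta_1,\dots,\delta_d\rangle:\langle\Delta_1,\dots,\Delta_d\rangle$.
This is the characterization of the zero-condition due to Sauer \cite{S02} and
M\"oller and Sauer \cite{MS}.

\end{document}
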